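\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\Ab}{\overline{A}}
\newcommand{\Bb}{\overline{B}}
\newcommand{\Db}{\overline{D}}
\newcommand{\Eb}{\overline{E}}
\newcommand{\HS}{\ensuremath{\mathsf{HS}}}
\newcommand{\HSh}{\ensuremath{\mathsf{HS}_{hom}}}
\newcommand{\frag}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\fragh}[1]{\ensuremath{\mathsf{#1}_{hom}}}
\newcommand{\expspace}{\textsc{ExpSpace}}
\newcommand{\pspace}{\textsc{PSpace}}
\newcommand{\tower}{\textsc{Tower}}
\newcommand{\Prop}{\mathrm{Prop}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
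\newcommand{\pr}{\mathrm{pr}}
\newcommand{\f}[1]{\mathit{#1}}
\newcommand{\fst}{\f{fst}}
\newcommand{\lst}{\f{lst}}
\newcommand{\inn}{\f{in}}
\newcommand{\Hi}{\mathrm{Hi}}
\newcommand{\Dg}{\mathrm{Dg}}
\newcommand{\ml}{{\triangleleft}}
\newcommand{\mr}{{\triangleright}}

\title{Halpern and Shoham's logic is EXPSPACE-complete under homogeneity, unless time branches in both directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under the homogeneity assumption, satisfiability and model checking for Halpern and Shoham's interval temporal logic \HS\ are decidable. However, the known algorithms for the full logic are non-elementary, while the best known lower bound is \expspace-hardness. The gap has been closed for proper fragments, such as the logic \frag{BDA} of prefixes, sub-intervals, and temporal neighborhood, and the logic \frag{BE} of prefixes and suffixes.

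In this paper, we close it for the full logic. We first prove that satisfiability is \expspace-complete over finite linear orders, and also over the naturals, the integers, the rationals, the reals, the ordinals, and the class of all linear orders. Then, we settle model checking under each of its three standard semantics. The problem is \expspace-complete under the trace-based and computation-tree-based semantics. Under the state-based semantics, where both the past and the future branch, it is \tower-complete, even for a fixed Kripke structure with two states.
\end{abstract}

\noindent\emph{Key words and phrases:} Interval Temporal Logic, Homogeneity, Satisfiability, Model Checking, Complexity.

\section{Introduction}\label{sec:intro}

Interval temporal logics evaluate their formulas at stretches of time rather than at single instants. The reference formalism is Halpern and Shoham's logic \HS\ \cite{HS91}, which has a modality for each of Allen's twelve relations between distinct intervals. Its satisfiability problem is undecidable over all the usual classes of linear orders. Two remedies have been studied, often in combination.

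\begin{itemize}
\item \emph{Fewer modalities.} A fragment is named after the relations that it retains. Typical choices are $B$ (prefix), $E$ (suffix), $D$ (sub-interval), $A$ (adjacent on the right), and their inverses $\Bb,\Eb,\Db,\Ab$.
\item \emph{Fewer models.} The \emph{homogeneity assumption} requires a proposition letter to hold at an interval exactly when it holds at each of its points. It makes full \HS\ decidable, and allows one to interpret it over Kripke structures \cite{MMMPP16}. We mark this assumption with the subscript $hom$.
\end{itemize}

A finite homogeneous model is just a word, and the modalities $\dia B$ and $\dia E$ map a language $L$ to $L\Sigma^+$ and $\Sigma^+L$. With unrestricted concatenation one would obtain the generalized $*$-free expressions, whose emptiness problem is non-elementary \cite{Sto74}. It is thus natural to ask whether the restricted forms of concatenation in \HS\ are any easier.

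For satisfiability over finite linear orders, the answer is known for several fragments. The logics \fragh{D}, \fragh{BD}, and \fragh{DE} are \pspace-complete \cite{BMMPS22,BMPS23}. Bozzelli, Montanari, Peron, and Sala proved that \fragh{BDA} is \expspace-complete \cite{BMPS24}. The logic \fragh{BE} is \expspace-hard \cite{BMMPS19a}, and Della Monica, Montanari, Puppis, and Sala gave a matching upper bound \cite{DMPS23}. For \HSh, as far as we know, the best upper bound is still the non-elementary one of \cite{MMMPP16}. The complexity of \HSh, and already that of \fragh{BEA}, is left open in \cite{BMPS24}, where \fragh{BDA\Ab} is conjectured to be \expspace-complete.

Model checking comes in three variants \cite{BMMPS19b}. Time is linear in the \emph{trace-based} semantics, it branches towards the future in the \emph{computation-tree-based} one, and it branches in both directions in the original, \emph{state-based} one. For full \HS, the problem is \expspace-hard and non-elementarily decidable, and its exact complexity has been a recurring open question \cite{MMMPP16,BMP21,BP22}. It is shown in \cite{BMP21} that the method of descriptors cannot give an elementary bound, but this is not a lower bound for the problem itself.

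In this paper, we determine the complexity of all these problems.
\begin{center}
\begin{tabular}{lll}
\hline
Problem for \HSh & Complexity & \\
\hline
Satisfiability over finite orders, $\mathbb N$, $\mathbb Z$, $\mathbb Q$, $\mathbb R$, & \expspace-complete & Corollary~\ref{cor:sat}\\
\quad ordinals, or all linear orders & & \\
Trace-based model checking & \expspace-complete & Corollary~\ref{cor:sat}\\
Computation-tree-based model checking & \expspace-complete & Theorem~\ref{thm:ct}\\
State-based model checking & \tower-complete & Theorem~\ref{thm:tower}\\
\hline
\end{tabular}
\end{center}
We also show that state-based model checking for a fragment of \frag{A\Ab B\Bb E\Eb} is non-elementary precisely when the fragment contains all of $B,E,\Bb,\Eb$.

The upper bounds rest on one counting argument. If the past is linear, the intervals that end at a given point can behave in only exponentially many ways when they are extended to the right. The argument is a recursive version of an observation used for the fingerprints of \cite{BMPS24}: the sets of objects that lie to the right of a moving point form a chain. The nested sets that we count resemble the descriptors of \cite{MMMPP16}, but we count only those that occur together at one point of one model. The idea of exploiting the few degrees of freedom of overlapping intervals, in order to encode them by fresh labels on points, is due to \cite{DMPS23}, where it is developed for \fragh{BE} over finite orders. The \tower\ lower bound uses Stockmeyer's nested counters \cite{Sto74}. Its new ingredient is a way of comparing distant positions without concatenation, by attaching marked copies of their addresses to the two ends of a trace.

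The paper is organized as follows. Section~\ref{sec:logic} introduces the logic and the decision problems. Section~\ref{sec:spatial} proves the counting argument and derives a description of the modal subformulas by labels on points. In Section~\ref{sec:sat}, we use this description to translate \HSh\ into a point-based logic over arbitrary linear orders, and in Section~\ref{sec:hard} we give the matching lower bound. Section~\ref{sec:ct} deals with model checking when time branches in one direction, and Section~\ref{sec:tower} with the case where it branches in both. Section~\ref{sec:concl} concludes.

\section{The logic \HS\ under homogeneity}\label{sec:logic}

In this section, we recall the syntax and semantics of \HSh, and we define satisfiability and model checking. Formulas are generated by the grammar
\[
\varphi::=p\mid\neg\varphi\mid\varphi\vee\varphi\mid\dia B\varphi\mid\dia E\varphi\mid\dia\Bb\varphi\mid\dia\Eb\varphi
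\qquad(p\in\Prop).
\]
The \emph{size} of a formula is the number of its distinct subformulas, and its \emph{depth} is the nesting depth of its modalities. All our complexity results also hold if formulas are written out as trees.

\begin{defi}
A \emph{homogeneous model} is a partial order $(T,<)$, in which the predecessors of each point form a chain, with a labelling $\lambda:T\to2^{\Prop}$. An \emph{interval} is a set $[x,y]=\{z:x\le z\le y\}$ with $x\le y$. Boolean connectives have their usual meaning, and
\begin{itemize}
\item $[x,y]\models p$ iff $p\in\lambda(z)$ for all $z\in[x,y]$;
\item $[x,y]\models\dia B\psi$ iff $[x,z]\models\psi$ for some $z$ with $x\le z<y$;
\item $[x,y]\models\dia\Bb\psi$ iff $[x,z]\models\psi$ for some $z>y$;
\item $[x,y]\models\dia E\psi$ iff $[z,y]\models\psi$ for some $z$ with $x<z\le y$;
\item $[x,y]\models\dia\Eb\psi$ iff $[z,y]\models\psi$ for some $z<x$.
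\end{itemize}
\end{defi}

This definition covers both linear orders and trees. We write $[X]\psi$ for $\neg\dia X\neg\psi$. The formula $\pi=[B]\bot$ holds at the intervals with a single point, and the formulas
\[
\fst(\psi)=(\pi\wedge\psi)\vee\dia B(\pi\wedge\psi),\qquad
\lst(\psi)=(\pi\wedge\psi)\vee\dia E(\pi\wedge\psi)
\]
evaluate $\psi$ at the first and at the last point. The remaining modalities of \HS\ are defined as usual \cite{Ven90}:
\begin{gather*}
\dia D\psi=\dia B\dia E\psi,\qquad \dia\Db\psi=\dia\Bb\dia\Eb\psi,\qquad
\dia O\psi=\dia E(\neg\pi\wedge\dia\Bb\psi),\\
\dia A\psi=\lst(\psi\vee\dia\Bb\psi),\qquad \dia L\psi=\dia A(\neg\pi\wedge\dia A\psi),
\end{gather*}
and symmetrically for $\overline O$, $\Ab$, $\overline L$. Expanding these definitions multiplies the size by a constant. We also use $[G]\psi=\psi\wedge[B]\psi\wedge[E]\psi\wedge[D]\psi$, which ranges over all the intervals included in the current one.

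A formula is \emph{satisfiable} over a class of linear orders if it holds at some interval of a homogeneous model whose order is in the class. Over finite orders, one can ask for the maximal interval, as in \cite{BMPS24}, by adding the conjunct $[\Bb]\bot\wedge[\Eb]\bot$.

A \emph{Kripke structure} $\cK$ is a finite directed graph of states, each with at least one successor, together with a labelling $\lambda$ of the states and an initial state $s_0$. A \emph{trace} is a nonempty finite path, and it is \emph{initial} if it starts at $s_0$. Model checking asks, given $\cK$ and $\varphi$, whether $\cK\models\varphi$ in one of the following senses \cite{BMMPS19b}.
\begin{itemize}
\item \emph{Trace-based.} Each infinite path from $s_0$ is a model over $\mathbb N$. The formula must hold at every interval $[0,y]$ of every such model.
\item \emph{Computation-tree-based.} The initial traces, ordered by the prefix relation and labelled like their last states, form a tree model. The formula must hold at every interval that starts at the root.
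\item \emph{State-based.} Formulas are evaluated at traces. A letter holds if it labels all the states of the trace. The modalities $\dia B$ and $\dia E$ range over its proper prefixes and suffixes. The modalities $\dia\Bb$ and $\dia\Eb$ range over all the traces of $\cK$ that have it as a proper prefix and as a proper suffix, respectively. The formula must hold at every initial trace.
\end{itemize}
The three variants coincide on \frag{BE}, for which model checking is \expspace-hard \cite{BMMPS19a}.

Finally, let $\f{tow}(0)=1$ and $\f{tow}(h+1)=2^{\f{tow}(h)}$. The class \tower\ consists of the problems solvable in time $\f{tow}(g(n))$ for some elementary function $g$. Hardness for \tower\ refers to elementary reductions, and it rules out elementary algorithms \cite{Sch16}.

\section{Spatial properties of homogeneous models}\label{sec:spatial}

In this section, we prove the properties on which all the upper bounds depend. We fix a formula $\varphi$ of size $n$, we let $\Phi$ be the set of its subformulas, and we put
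\[
k=2^{n(n+2)}.
\]
Every formula in $\Phi$ has depth at most $n-1$.

\subsection{A bound on the intervals that end at a given point}

The next definition records what is true at an interval and, recursively, what happens when its left endpoint moves.

\begin{defi}
For $x\le c$ and $d\ge0$, the \emph{$d$-profile} of $[x,c]$ is the triple $\pr_d(x,c)=(F,L,R)$, where $F$ is the set of formulas in $\Phi$ of depth at most $d$ that hold at $[x,c]$. If $d=0$, then $L=R=\emptyset$. Otherwise,
\[
L=\{\pr_{d-1}(z,c):z<x\},\qquad R=\{\pr_{d-1}(z,c):x<z\le c\}.
\]
\end{defi}

The number of conceivable profiles is non-elementary, but few of them can share a right endpoint.

\begin{lem}\label{lem:count}
For every point $c$ and every $d<n$, the set $\{\pr_d(x,c):x\le c\}$ has at most $k$ elements.
\end{lem}

\begin{proof}
Let $k_d$ be its cardinality, so that $k_0\le2^n$. Consider the components $L$ and $R$ of $\pr_{d+1}(x,c)$ as $x$ moves up the chain of points below $c$. The set $L$ can only grow and the set $R$ can only shrink. Hence the pair $(L,R)$ is determined by the integer $|L|-|R|$, which lies between $-k_d$ and $k_d$. It follows that $k_{d+1}\le2^n(2k_d+1)\le2^{n+2}k_d$, and thus $k_d\le2^{(n+2)(d+1)}$.
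\end{proof}

\begin{lem}\label{lem:future}
Suppose that $\pr_d(x,c)=\pr_d(x',c)$. For all $\psi\in\Phi$ of depth at most $d$ and all $y\ge c$, we have $[x,y]\models\psi$ if and only if $[x',y]\models\psi$.
\end{lem}

\begin{proof}
We use induction on $d$ and, for fixed $d$, on the structure of $\psi$. Let $(F,L,R)$ be the common profile. Boolean connectives are immediate. A letter $p$ holds at $[x,y]$ iff $p\in F$ and $[c,y]\models p$, and this does not depend on $x$.

A formula $\dia B\theta$ holds at $[x,y]$ iff it belongs to $F$ or $[x,z]\models\theta$ for some $c\le z<y$. A formula $\dia\Bb\theta$ holds at $[x,y]$ iff $[x,z]\models\theta$ for some $z>y$. In both cases the inner induction allows us to replace $x$ by $x'$.

Let $[x,y]\models\dia E\theta$, with witness $[z,y]$. If $z>c$, the same witness works for $[x',y]$. Otherwise $\pr_{d-1}(z,c)\in R$, and thus $\pr_{d-1}(z,c)=\pr_{d-1}(z',c)$ for some $z'$ with $x'<z'\le c$. By the outer induction, $[z',y]\models\theta$, and so $[x',y]\models\dia E\theta$. The case of $\dia\Eb\theta$ is the same, with $L$ in place of $R$. The converse implications follow by symmetry.
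\end{proof}

\subsection{A description of modal formulas by labels on points}

In this subsection, the order $T$ is linear. We call $\chi\in\Phi$ a \emph{left} formula if it has the form $\dia B\psi$ or $\dia\Bb\psi$, and a \emph{right} formula if it has the form $\dia E\psi$ or $\dia\Eb\psi$. Let $\chi^\circ=\neg\chi$ if $\chi$ starts with $\dia B$ or $\dia E$, and $\chi^\circ=\chi$ otherwise. For a left formula $\chi$, the truth of $\chi^\circ$ passes from an interval to its prefixes. For a right formula, it passes to its suffixes.

The next lemma says that $\chi^\circ$ behaves like one of $3k+1$ homogeneous letters, and that an endpoint of the interval tells us which one.

\begin{lem}\label{lem:colour}
For every left formula $\chi\in\Phi$, there are a map $\kappa:T\to\{0,\dots,3k\}$ and sets $Q_0,\dots,Q_{3k}\subseteq T$ such that, for all $x\le y$,
\[
[x,y]\models\chi^\circ\quad\text{if and only if}\quad[x,y]\subseteq Q_{\kappa(x)}.
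\]
The same holds for right formulas, with $\kappa(y)$ in place of $\kappa(x)$.
\end{lem}

\begin{proof}
The second claim follows from the first by reversing the order and mirroring $\varphi$. So let $\chi$ be a left formula. The set $I_x=\{y\ge x:[x,y]\models\chi^\circ\}$ is an initial segment of $\{y:y\ge x\}$. We put $Q_0=\emptyset$, and $\kappa(x)=0$ whenever $I_x$ is empty.

We partition the other points into classes, placing $x$ and $x'$ in the same class if $I_x$ and $I_{x'}$ have the same downward closure. For a class $C$, let $J_C=\bigcup_{x\in C}I_x$. This set is the intersection of the common downward closure with the upward closure of $C$. Hence it is convex, and
\begin{equation}\label{eq:IJ}
I_x=\{y\in J_C:y\ge x\}\qquad\text{for all }x\in C.
\end{equation}
Every point $c$ belongs to at most $k$ of the sets $J_C$. Indeed, suppose that $c\in I_x\cap I_{x'}$ and $\pr_{n-1}(x,c)=\pr_{n-1}(x',c)$. By Lemma~\ref{lem:future}, $I_x$ and $I_{x'}$ agree from $c$ on, so $x$ and $x'$ are in the same class. The bound now follows from Lemma~\ref{lem:count}.

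First, we give the sets $J_C$ one of $k$ \emph{colours}, so that intersecting sets get different colours. A graph is $k$-colourable if all its finite subgraphs are \cite{dBE51}, so it suffices to treat a finite subfamily. We process its members in order of decreasing upward closure. When we reach $J$, we pick a point of $J\cap J'$ for each earlier $J'$ that meets $J$, and we let $z$ be the least point picked. For each such $J'$, the point $z$ lies in the upward closure of $J'$ and is at most some point of $J'$, so $z\in J'$. Since $z\in J$ too, there are at most $k-1$ such sets $J'$, and a colour is available for $J$.

Second, the sets of any one colour are disjoint and convex, and thus linearly ordered. We give each of them one of three \emph{shades}, so that between two sets of the same shade there is a set of a different shade. We proceed along a well-ordering of the sets, maintaining this property among those already shaded. For the next set $J$, say that a shade is blocked from the left if, for some shaded $J'<J$, all the shaded $J''$ with $J'\le J''<J$ have that shade. At most one shade is blocked from the left and, symmetrically, at most one from the right. Giving $J$ an unblocked shade preserves the property, which is also preserved at limit stages.

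Finally, we number the pairs (colour, shade) from $1$ to $3k$. We let $Q_i$ be the union of the sets $J_C$ with number $i$, and $\kappa(x)$ be the number of $J_C$ for $x\in C$. If $y\in I_x$, then $[x,y]\subseteq J_C\subseteq Q_{\kappa(x)}$. Conversely, let $[x,y]\subseteq Q_{\kappa(x)}$. If $y\notin J_C$, then $y$ lies in another set with the same colour and shade. Between the two there is a set of that colour with a different shade. It is included in $[x,y]$ and disjoint from $Q_{\kappa(x)}$, a contradiction. Hence $y\in J_C$, and $y\in I_x$ by \eqref{eq:IJ}.
\end{proof}

\begin{exa}
To see the purpose of the shades, take $T=\mathbb R$ and $\chi=\dia B\top$, so that $\chi^\circ$ is equivalent to $\pi$. The sets $J_C$ are the singletons. They can all receive the same colour, but their union contains every interval. Giving one shade to the rationals and another to the irrationals yields the required description.
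\end{exa}

\section{The satisfiability problem for \HSh\ belongs to \expspace}\label{sec:sat}

In this section, we use Lemma~\ref{lem:colour} to prove the following result.

\begin{thm}\label{thm:sat}
Satisfiability for \HSh\ belongs to \expspace\ over the finite linear orders, over each of $\mathbb N$, $\mathbb Z$, $\mathbb Q$, and $\mathbb R$, over the ordinals, and over all linear orders. So does trace-based model checking. Moreover, a formula of size $n$ that is satisfiable over a finite linear order has a model with at most $2^{2^{O(n^3)}}$ points.
\end{thm}

The proof is a translation into a point-based temporal logic. A \emph{first-order modality} is a first-order formula $m(x;X_1,\dots,X_a)$ over $<$, with one free variable and unary predicates $X_i$. The temporal formula $m(\alpha_1,\dots,\alpha_a)$ holds at $x$ if $m$ is true when each $X_i$ is the set of points where $\alpha_i$ holds. For a set $\cM$ of such modalities, $\mathsf{TL}(\cM)$ is the logic built from letters, Boolean connectives, and $\cM$. An \emph{expansion} of a model adds an interpretation of fresh letters at its points.

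\begin{lem}\label{lem:translation}
There is a fixed finite set $\cM$ of first-order modalities with the following property. From an \HS\ formula $\varphi$ of size $n$ one can compute, in time $2^{O(n^3)}$, a $\mathsf{TL}(\cM)$ formula $\varphi^*$ of nesting depth at most two such that, for every homogeneous model over a linear order and every point $x$,
\[
[x,x]\models\varphi\quad\text{if and only if}\quad\varphi^*\text{ holds at $x$ in some expansion of the model.}
\]
\end{lem}

\begin{proof}
Let $\Gamma$ be the set of maps from the left and right formulas of $\Phi$ to $\{0,\dots,3k\}$, so that $|\Gamma|\le2^{O(n^3)}$. The fresh letters are the elements of $\Gamma$ and the letters $q_{\chi,i}$, for each left or right formula $\chi$ and $0\le i\le3k$. We consider expansions in which each point satisfies exactly one element of $\Gamma$, which we call its \emph{tag}.

\smallskip
\emph{Reading truth values from an expansion.} For $\gamma,\delta\in\Gamma$, let $\Lambda(\gamma,\delta)$ consist of the proposition letters in $\Phi$, the letters $q_{\chi,\gamma(\chi)}$ for left $\chi$, and the letters $q_{\chi,\delta(\chi)}$ for right $\chi$. It has at most $n$ elements. A triple $(\gamma,\delta,S)$ with $S\subseteq\Lambda(\gamma,\delta)$ assigns truth values to $\Phi$ as follows. A proposition letter is true iff it is in $S$. For left or right $\chi$, the formula $\chi^\circ$ is true iff the letter of $\Lambda(\gamma,\delta)$ associated with $\chi$ is in $S$. Boolean connectives are evaluated as usual.

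We say that $\psi$ is \emph{declared} at $[x,y]$ if $(\gamma,\delta,S)$ makes it true, where $\gamma$ and $\delta$ are the tags of $x$ and $y$, and $S$ is the set of letters in $\Lambda(\gamma,\delta)$ that hold throughout $[x,y]$. The expansion is \emph{faithful} if, at each interval, the declared formulas are exactly those of $\Phi$ that hold there. By Lemma~\ref{lem:colour}, every model has a faithful expansion. By structural induction, an expansion is faithful iff the following condition holds for each $\chi=\dia X\psi$ in $\Phi$:
\begin{quote}
$(C_\chi)$\quad $\chi$ is declared at an interval iff $\psi$ is declared at some interval that $\dia X$ reaches from it.
\end{quote}

\emph{Expressing $(C_\chi)$.} We treat $X\in\{B,\Bb\}$, the other two cases being mirror images. Fix a point $x$ with tag $\gamma$. For a propositional formula $\alpha$ and a set $Z$ of points $\ge x$, let
\begin{align*}
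J(\alpha)&=\{y\ge x:\alpha\text{ holds at all points of }[x,y]\},\\
Z^{B}&=\{y\ge x:\text{no }z\in Z\text{ satisfies }z<y\},\\
Z^{\Bb}&=\{y\ge x:\text{some }z\in Z\text{ satisfies }z>y\}.
\end{align*}
All these sets are initial segments of $\{y:y\ge x\}$, and so any two of them are comparable by inclusion. Let $q=q_{\chi,\gamma(\chi)}$ and $W=\{y\ge x:\psi\text{ is declared at }[x,y]\}$. For the intervals that start at $x$, condition $(C_\chi)$ says that
\begin{equation}\label{eq:cond}
J(q)=W^X.
\end{equation}
Let $Z(\delta,\alpha,\beta)$ be the set of points of $J(\alpha)\setminus J(\beta)$ at which $\delta$ holds. Then
\[
W=\bigcup_{(\delta,S)}\ \bigcap_{\beta}\ Z\bigl(\delta,\textstyle\bigwedge S,\beta\bigr),
\]
where $(\delta,S)$ ranges over the pairs such that $(\gamma,\delta,S)$ makes $\psi$ true, and $\beta$ ranges over $(\Lambda(\gamma,\delta)\setminus S)\cup\{\bot\}$. If there is no such pair, we write $W=Z(\bot,\bot,\bot)$ instead.

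The sets $J(\beta)$ form a chain, so each inner intersection is the least element of a finite chain. The map $Z\mapsto Z^{\Bb}$ is monotone and sends unions to unions, while $Z\mapsto Z^B$ is antitone and sends unions to intersections. Therefore
\[
W^{\Bb}=\bigcup_{(\delta,S)}\bigcap_\beta Z\bigl(\delta,{\textstyle\bigwedge}S,\beta\bigr)^{\Bb},
\qquad
W^{B}=\bigcap_{(\delta,S)}\bigcup_\beta Z\bigl(\delta,{\textstyle\bigwedge}S,\beta\bigr)^{B}.
\]
For sets $J,U,U'$ in a chain, $J\subseteq U\cup U'$ iff $J\subseteq U$ or $J\subseteq U'$, and $U\cap U'\subseteq J$ iff $U\subseteq J$ or $U'\subseteq J$. The inclusions $J\subseteq U\cap U'$ and $U\cup U'\subseteq J$ always split into conjunctions. Hence \eqref{eq:cond} is equivalent to a Boolean combination of at most $|\Gamma|\,2^{O(n)}$ statements of the forms
\[
J(q)\subseteq Z(\delta,\alpha,\beta)^X\qquad\text{and}\qquad Z(\delta,\alpha,\beta)^X\subseteq J(q).
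\]
Each form is a fixed first-order property of $x$ and of the four sets of points defined by $q,\delta,\alpha,\beta$. We put these modalities in $\cM$, two for each $X\in\{B,\Bb,E,\Eb\}$. This gives a formula $\Theta_{\chi,\gamma}$ of nesting depth one that expresses \eqref{eq:cond}, or its mirror image, at the points with tag $\gamma$.

\smallskip
\emph{The formula $\varphi^*$.} We add to $\cM$ the modality $\mathsf{All}(X_1)=\forall z\,X_1(z)$. Let $\f{uniq}$ say that exactly one letter of $\Gamma$ holds. Let $\hat\varphi$ be the propositional formula saying at $x$ that $\varphi$ is declared at $[x,x]$; it is a disjunction over the triples $(\gamma,\gamma,S)$ that make $\varphi$ true. We define
\[
\varphi^*=\hat\varphi\wedge\mathsf{All}\Bigl(\f{uniq}\wedge\bigwedge_{\chi,\gamma}(\gamma\to\Theta_{\chi,\gamma})\Bigr).
\]
The second conjunct holds exactly in the faithful expansions, which proves the equivalence. The formula can be written down in time polynomial in $|\Gamma|\,2^n$.
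\end{proof}

We now recall the results on point-based logics that we need.

\begin{fact}\label{fact:tl}
\begin{enumerate}
\item For every fixed finite set $\cM$ of first-order modalities, satisfiability for $\mathsf{TL}(\cM)$ over the class of all linear orders is in \pspace\ \cite{Rab12}.
\item Over Dedekind-complete linear orders, every first-order modality is equivalent to a formula built with strict Until and Since \cite{Kam68}.
\item Satisfiability for Until and Since is in \pspace\ over finite orders and over $\mathbb N$ \cite{SC85,LPZ85}, over the ordinals \cite{DR10}, and over $\mathbb R$ \cite{Rey10}. In the first two cases, a formula $\alpha$ can be translated into a finite-word or B\"uchi automaton with $2^{O(|\alpha|)}$ states, which can be explored in polynomial space \cite{LPZ85}.
\end{enumerate}
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:sat}]
By Lemma~\ref{lem:translation}, $\varphi$ is satisfiable over a given linear order iff $\alpha=(\varphi\vee\dia\Bb\varphi)^*$ is, and $\alpha$ has size $2^{O(n^3)}$. For the class of all linear orders, we apply Fact~\ref{fact:tl}(1). For $\mathbb Q$, we first conjoin a modality saying that the order is dense and has no endpoints. This suffices because a countable elementary substructure of a model then has order type $\mathbb Q$.

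Since $\alpha$ has bounded nesting depth, rewriting it by Fact~\ref{fact:tl}(2) multiplies its size by a constant. Fact~\ref{fact:tl}(3) then covers the finite orders, $\mathbb N$, the ordinals, and $\mathbb R$, and it gives the bound on finite models. The case of $\mathbb Z$ reduces to that of $\mathbb R$. We relativize the modalities to the points marked by a fresh letter, and we require that the current point is marked and that every real has a least marked point above it and a greatest one below it. This forces the marked points to have order type $\mathbb Z$.

Finally, trace-based model checking fails iff some expansion of an infinite path from $s_0$ satisfies $(\neg\varphi\vee\dia\Bb\neg\varphi)^*$ at position $0$. We check this in exponential space by exploring the product of $\cK$ with the B\"uchi automaton of that formula, guessing the fresh letters at each step.
\end{proof}

\section{\expspace-hardness over arbitrary classes of linear orders}\label{sec:hard}

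Over finite orders, \fragh{BE} is known to be \expspace-hard \cite{BMMPS19a}. In this section, we arrange the usual encoding of Turing machines so that it remains sound over any linear order.

\begin{thm}\label{thm:hard}
Satisfiability for \fragh{BE} is \expspace-hard over every class of linear orders that contains, for each $N$, an order with at least $N$ points.
\end{thm}

\begin{proof}
Fix a deterministic machine that decides an \expspace-complete language, and let halting configurations repeat forever. On input $w$, its configurations are words of length $2^m$, with $m$ polynomial in $|w|$, whose first and last symbols are a border symbol. The next symbol in a cell is $f(a,b,c)$, where $b$ is its current symbol and $a,c$ are its neighbors, and $f$ leaves the border symbol unchanged whatever its neighbors are.

We use proposition letters to give each point an $m$-bit address and a triple of symbols. The \emph{content} of a point is the middle symbol of its triple. Let $\f{two}=\neg\pi\wedge[B]\pi$, which holds at the intervals with exactly two points, and let $\f{same}$ say that an interval has distinct endpoints with equal addresses. Using $\fst$, $\lst$, and $[G]$, we write a \frag{BE} formula $\theta_w$ of polynomial size that imposes the following conditions on the current interval.
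\begin{enumerate}
\item Each point has exactly one triple, and $[G](\pi\vee\f{two}\vee\dia B\f{two})$ holds. Thus each point but the last has an immediate successor.
\item Wherever $\f{two}$ holds, the two addresses are consecutive modulo $2^m$, and the triples have the form $(a,b,c),(b,c,d)$.
\item The first point has address $0$. If a prefix, proper or not, has no proper suffix starting with address $0$, then the content of its last point is the symbol of the initial configuration at the address of that point.
\item Wherever $\f{same}\wedge[B]\neg\f{same}$ holds, the content of the last point is the image under $f$ of the triple of the first one.
\item The content of the last point shows the accepting state, and no content shows the rejecting state.
\end{enumerate}
If $w$ is accepted, then the concatenation of the configurations, cut at the first occurrence of the accepting state, gives a finite model. Conversely, take a model over any linear order, and follow immediate successors from the first point of the interval. By (2)--(4) and induction, the contents that we meet spell out the computation on $w$. If we reach the last point, we meet the accepting state. Otherwise we meet the entire computation, which by (5) does not reject. In both cases $w$ is accepted.

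Now take a fresh letter $z$, and let $\f{ends}=\fst(z)\wedge\lst(z)$. In $\theta_w$, recursively replace each $p$ by $[G](\pi\wedge z\to p)$ and each $\dia X\psi$ by $\dia X(\f{ends}\wedge\psi)$, and then conjoin $\f{ends}$. The resulting formula says that $\theta_w$ holds in the submodel of points labelled by $z$. If $w$ is accepted, it is satisfiable over every order with enough points. If $w$ is rejected, it is satisfiable over no linear order.
\end{proof}

\begin{cor}\label{cor:sat}
Satisfiability for \HSh\ is \expspace-complete over each class listed in Theorem~\ref{thm:sat}, and so is trace-based model checking. The same holds for every fragment that contains \frag{BE}.
\end{cor}

In particular, \fragh{BEA} is \expspace-complete. Together with the lower bound of \cite{BMPS24}, Theorem~\ref{thm:sat} also proves the conjecture made there about \fragh{BDA\Ab}.

\section{Model checking with one branching direction belongs to \expspace}\label{sec:ct}

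In this section, we apply Lemma~\ref{lem:count} to computation trees. The lemma guarantees that each profile has an exponential-size representation, and we show how to update this representation along the tree.

\begin{thm}\label{thm:ct}
Computation-tree-based model checking for \HSh\ is \expspace-complete.
\end{thm}

\begin{proof}
Hardness is inherited from \frag{BE}. For the upper bound, we represent sets of profiles as sorted lists without repetitions. By Lemma~\ref{lem:count}, for $d<n$ the length $b_d$ of a $d$-profile satisfies $b_0=O(n)$ and $b_{d+1}\le O(n)+O(k)\,b_d$. Hence all these profiles have length at most some $b=2^{O(n^3)}$.

From $P=\pr_d(x,c)$, with $d\ge1$, we can compute $P^-=\pr_{d-1}(x,c)$. We delete the formulas of depth $d$ from the first component. Then we apply the same operation to the members of the other two components or, if $d=1$, we empty them.

By induction on $d$, we define three procedures. The procedure $\mathrm{Root}_d$ returns the $d$-profile of the one-point interval at the root. For the other two, let $c$ be a node with last state $s$, let $c'=cs'$ be a child of $c$, and let $P=(F,L,R)=\pr_d(x,c)$. We require that
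\[
\mathrm{Step}_d(s,P,s')=\pr_d(x,c'),\qquad \mathrm{New}_d(s,P,s')=\pr_d(c',c').
\]
Let $\mathcal G_d$ be the graph with an edge from $(s,P)$ to $(s',\mathrm{Step}_d(s,P,s'))$ for each edge $(s,s')$ of $\cK$. Once $\mathrm{Step}_d$ is correct, the paths of $\mathcal G_d$ from the pair associated with $[x,c]$ lead exactly to the pairs associated with the intervals $[x,y]$, for $y\ge c$.

Let $(F',L',R')$ be the profile to be returned. For $d=0$ we have $L'=R'=\emptyset$. For $d\ge1$, put $\sigma(Q)=\mathrm{Step}_{d-1}(s,Q,s')$ and $P_0=\mathrm{New}_{d-1}(s,P^-,s')$. The following table gives $L'$, $R'$, and the $(d-1)$-profile $P'$ of the target interval.
\[
\begin{array}{l|ccc}
 & L' & R' & P'\\ \hline
\mathrm{Step}_d & \sigma(L) & \sigma(R)\cup\{P_0\} & \sigma(P^-)\\
\mathrm{New}_d & \sigma(L\cup R\cup\{P^-\}) & \emptyset & P_0\\
\mathrm{Root}_d & \emptyset & \emptyset & \mathrm{Root}_{d-1}
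\end{array}
\]
The set $F'$ is computed bottom-up, taking $s'=s_0$ in the case of $\mathrm{Root}_d$. Boolean connectives are evaluated as usual, and the other formulas as follows.
\begin{itemize}
\item A letter $p$ is in $F'$ iff $p\in\lambda(s')$ and, in the case of $\mathrm{Step}_d$, also $p\in F$.
\item A formula $\dia B\psi$ is in $F'$ only in the case of $\mathrm{Step}_d$, and then iff $\psi\in F$ or $\dia B\psi\in F$.
\item A formula $\dia E\psi$ (resp., $\dia\Eb\psi$) is in $F'$ iff $\psi$ is in the first component of a member of $R'$ (resp., $L'$).
\item A formula $\dia\Bb\psi$ is in $F'$ iff some nonempty path of $\mathcal G_{d-1}$ leads from $(s',P')$ to a pair whose profile has $\psi$ in its first component.
\end{itemize}
These rules restate the semantics, so the procedures are correct by induction on $d$.

We decide reachability by Savitch's algorithm, over all pairs of a state and a string of length at most $b$. Some of these strings are not profiles of intervals, and on them we abort any procedure that finds its input malformed or exceeds the length bound. This is harmless, since such pairs are not reachable from genuine ones. A call at level $d$ thus needs space polynomial in $b$ and $|\cK|$, plus the space for one call at level $d-1$. There are at most $n$ levels, so the total space is exponential.

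Finally, $\varphi$ holds at every interval starting at the root iff it belongs to the first component of every profile reachable in $\mathcal G_{n-1}$ from $(s_0,\mathrm{Root}_{n-1})$.
\end{proof}

The algorithm decides whether a formula holds at some interval starting at the root, and it does not need every state to have a successor. It therefore also handles two large fragments under the state-based semantics.

\begin{cor}\label{cor:st}
State-based model checking is \expspace-complete for \frag{A\Ab BE\Bb} and for \frag{A\Ab BE\Eb}.
\end{cor}

\begin{proof}
Only the upper bound needs a proof. We decide, more generally, whether some trace satisfies a formula $\psi$. Its first or last state can be prescribed by adding a fresh letter and using $\fst$ or $\lst$.

If $\psi$ is in \frag{BE\Bb}, then it holds at a trace iff it holds at the corresponding interval starting at the root of the computation tree of its first state. So we run the above algorithm from each state.

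For \frag{A\Ab BE\Bb}, we eliminate $A$ and $\Ab$, innermost occurrences first. If $\theta$ is in \frag{BE\Bb}, we compute the states at which some trace satisfying $\theta$ starts (resp., ends), and we label them with a fresh letter $q$. We then replace $\dia A\theta$ by $\lst(q)$ (resp., $\dia\Ab\theta$ by $\fst(q)$). This takes polynomially many calls on inputs of polynomial size. For \frag{A\Ab BE\Eb}, we reverse the edges of $\cK$ and mirror the formula.
\end{proof}

\section{\tower-hardness of state-based model checking}\label{sec:tower}

In this section, we show that the picture changes when a trace can be extended freely on both sides.

\begin{thm}\label{thm:tower}
State-based model checking for \HSh\ is \tower-complete. Hardness holds already for the fragment \frag{BE\Db} and a fixed Kripke structure with two states.
\end{thm}

Membership is not new (see \cite{MMMPP16}). One can build by induction a nondeterministic automaton for the traces that satisfy each subformula. Negation costs one exponential and the other operators a polynomial, so the height of the resulting tower is linear in the size of the formula. The rest of the section proves hardness.

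Let $m_0=2$ and $m_{h+1}=2^{m_h}-1$, so that $m_h>\f{tow}(h)$. We reduce from the following tiling problem. An instance consists of a number $e\ge1$ in unary, a finite set $\Delta$ of tiles, subsets $\Delta_1,\Delta_2\subseteq\Delta$, and relations $H\subseteq(\Delta\cup\{\#\})^2$ and $V\subseteq\Delta^2$. A solution is a sequence of at least two rows in $\Delta^{m_e}$ such that:
\begin{itemize}
\item for each row $u$, any two consecutive letters of $\#u\#$ are in $H$;
\item the tiles in the same position of two consecutive rows are in $V$;
\item the first row is over $\Delta_1$ and the last one is over $\Delta_2$.
\end{itemize}
The standard encoding of configurations by rows \cite{vEB97}, applied to machines working in space $\f{tow}(e)$, shows that the existence of a solution is \tower-hard.

\subsection{An encoding of large numbers}

We use an alphabet $\Sigma$ whose letters have \emph{levels}. For $0\le h\le e$, the set $\Dg_h$ of \emph{digits} of level $h$ is $\{0_h,1_h\}$ if $h<e$, and $\Delta$ if $h=e$. For $1\le h\le e$, there are also two \emph{markers} $\ml_h,\mr_h$ of level $h$. The letter $\#$ has level $e+1$. We write $\Hi_h$ for the set of letters of level greater than $h$.

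For now, we work in the Kripke structure whose states are the letters of $\Sigma$, each labelled by itself, with all possible edges. Its traces are the words in $\Sigma^+$, and $\dia\Db\psi$ holds at $\rho$ iff $\psi$ holds at $\eta'\rho\,\eta''$ for some nonempty words $\eta',\eta''$.

\begin{defi}
A \emph{$0$-block} is a word of two digits of level $0$. For $1\le h\le e$, let $a_i$ denote the $(h-1)$-block of value $i$, for $0\le i\le m_h$. An \emph{$h$-run} is a word
\[
a_s\,d_s\,a_{s+1}\cdots d_{t-1}\,a_t\qquad(0\le s\le t\le m_h,\quad d_i\in\Dg_h).
\]
It is an \emph{$h$-block} if $s=0$ and $t=m_h$. We call the words $a_i$ \emph{addresses}. Every $h$-block has $m_h$ digits of level $h$, numbered from $0$. For $h<e$, its \emph{value} is the number that they spell in binary, most significant digit first.
\end{defi}

For $h<e$, each value from $0$ to $m_{h+1}$ is taken by exactly one $h$-block, so the definition makes sense. For instance, the $1$-blocks are the words $0_00_0\,d_0\,0_01_0\,d_1\,1_00_0\,d_2\,1_01_0$.

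\begin{defi}
Let $\ell,r\in\Hi_h$. An \emph{$(h,\ell,r)$-pair} is a word $u\mu v$, where $u$ and $v$ are $h$-blocks, $\mu$ starts with $\ell$ and ends with $r$, each of $\ell$ and $r$ occurs only once in $\mu$, and $\mu$ has no marker of level at most $h$. (If $\ell=r$, then $\mu$ is that single letter.) Its \emph{$(i,j)$-span} is the factor that starts at the $i$th digit of level $h$ of $u$ and ends at the $j$th digit of level $h$ of $v$. An $h$-block or $(h,\ell,r)$-pair is \emph{framed} by adding a letter of $\Hi_h$ at each end.
\end{defi}

The \emph{inner} letters of a word are all but the first and the last. We identify a set $X\subseteq\Sigma$ with the disjunction of its letters, and we use the following shorthands:
\begin{align*}
\inn(X)&=\dia D(\pi\wedge X), &
\f{one}(X)&=\inn(X)\wedge\neg\dia B(\lst(X)\wedge\inn(X)),\\
\f{fr}_h&=\neg\pi\wedge\fst(\Hi_h)\wedge\lst(\Hi_h), &
\f{seg}_h&=\f{fr}_h\wedge\neg\inn(\Hi_h),\\
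\f{dbl}_h&=\f{fr}_h\wedge\f{one}(\Hi_h), &
\f{span}_h^{\ell,r}&=\fst(\Dg_h)\wedge\lst(\Dg_h)\wedge\inn(\ell)\wedge\inn(r).
\end{align*}
Thus $\inn(X)$ and $\f{one}(X)$ say that at least one and exactly one inner letter is in $X$. The formula $\f{len}_j=\dia B^{j-1}\top\wedge[B]^j\bot$ says that the word has $j$ letters. In a framed $(h,\ell,r)$-pair, the factors that are reached by $\dia D$ and satisfy $\f{span}_h^{\ell,r}$ are exactly the spans.

\subsection{Comparing distant positions}

The difficulty is to check that $i=j$ at an $(i,j)$-span. The two addresses are far apart, and $\dia B$ and $\dia E$ give no way of shortening the span while staying inside the current addresses. We use $\dia\Db$ to attach copies of two addresses at the ends, behind fresh markers. We can then stay inside the copies by requiring that the markers remain visible. We cannot control the length of the extension, so the copied addresses are only known to be some $s\le i$ and some $t>j$. This is enough to test $j\le i$ and $j<i$.

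\begin{lem}\label{lem:blocks}
For all $0\le h\le e$ and $\ell,r\in\Hi_h$, there are \frag{BE\Db} formulas with the following properties.
\begin{enumerate}
\item $\f{block}_h$ holds exactly at the framed $h$-blocks.
\item $\f{al}_h^{\ell,r}$ holds at the $(i,j)$-span of an $(h,\ell,r)$-pair iff $i=j$.
\item For $h<e$, the formula $\f{eq}_h^{\ell,r}$ (resp., $\f{suc}_h^{\ell,r}$) holds at a framed $(h,\ell,r)$-pair with blocks $u,v$ iff the value of $v$ equals that of $u$ (resp., that of $u$ plus one).
\end{enumerate}
Written as trees, the formulas can be computed in time $2^{O(e)}|\Sigma|^{O(1)}$.
\end{lem}

\begin{proof}
We proceed by induction on $h$. At each level, (3) follows from (2). Omitting the superscripts $\ell,r$, we put
\begin{align*}
\f{agree}_h&=\fst(0_h)\leftrightarrow\lst(0_h),\\
\f{eq}_h&=[D](\f{span}_h\wedge\f{al}_h\to\f{agree}_h),\\
\f{suc}_h&=\dia D(\f{span}_h\wedge\fst(0_h))\wedge
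[D]\Bigl(\f{span}_h\wedge\f{al}_h\to\bigl(\f{agree}_h\leftrightarrow\dia E(\fst(0_h)\wedge\inn(\ell))\bigr)\Bigr).
\end{align*}
The last formula says that $u$ has a digit $0_h$, and that the $i$th digits of $u$ and $v$ agree exactly when a later digit of $u$ is $0_h$. This is binary increment without overflow.

\smallskip
\emph{Level $0$.} We put $\f{block}_0=\f{seg}_0\wedge\f{len}_4$ and
\[
\f{al}_0^{\ell,r}=\dia E(\fst(\Dg_0)\wedge\inn(\ell))\leftrightarrow\neg\dia B(\lst(\Dg_0)\wedge\inn(r)).
\]
At an $(i,j)$-span, the left side says $i=0$ and the right side says $j=0$. Since $i,j\in\{0,1\}$, this proves (2).

\smallskip
\emph{Blocks of level $h\ge1$.} Let
\begin{align*}
\f{run}_h={}&\f{fr}_{h-1}\wedge\neg\inn(\Hi_{h-1}\setminus\Dg_h)\wedge[G](\f{seg}_{h-1}\to\f{block}_{h-1})\\
&\wedge\bigwedge_{d\in\Dg_h}[G]\bigl(\f{dbl}_{h-1}\wedge\inn(d)\to\f{suc}_{h-1}^{d,d}\bigr).
\end{align*}
The first line says that the word consists of $(h-1)$-blocks separated by digits of level $h$, with a letter of $\Hi_{h-1}$ at each end. The factors selected in the second line are then framed $(h-1,d,d)$-pairs. By induction, $\f{run}_h$ holds exactly at the words $cwc'$ where $w$ is an $h$-run and $c,c'\in\Hi_{h-1}$. We obtain (1) by fixing the first and the last address:
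\[
\f{block}_h=\f{fr}_h\wedge\f{run}_h\wedge\dia B(\f{seg}_{h-1}\wedge\neg\inn(1_{h-1}))\wedge\dia E(\f{seg}_{h-1}\wedge\neg\inn(0_{h-1})).
\]

\emph{Spans of level $h\ge1$.} We write $\ml,\mr,m$ for $\ml_h,\mr_h,m_h$. Let
\begin{align*}
\f{ext}={}&\f{one}(\ell)\wedge\f{one}(r)\wedge\f{one}(\ml)\wedge\f{one}(\mr)\\
&\wedge\dia D(\fst(\ml)\wedge\lst(\ell)\wedge\f{run}_h)\wedge\dia D(\fst(r)\wedge\lst(\mr)\wedge\f{run}_h)\\
&\wedge\dia B\bigl(\f{dbl}_{h-1}\wedge\inn(\ml)\wedge\dia B\f{block}_{h-1}\wedge\f{eq}_{h-1}^{\ml,\ml}\bigr)\\
&\wedge\dia E\bigl(\f{dbl}_{h-1}\wedge\inn(\mr)\wedge\dia E\f{block}_{h-1}\wedge\f{eq}_{h-1}^{\mr,\mr}\bigr).
\end{align*}
Let $\rho$ be the $(i,j)$-span of an $(h,\ell,r)$-pair $u\mu v$, and let $\eta=\eta'\rho\,\eta''$ satisfy $\f{ext}$, with $\eta'$ and $\eta''$ nonempty. We claim that
\begin{equation}\label{eq:ext}
\eta=c\ a_s\ \ml\ w\ \mu\ w'\ \mr\ a_t\ c',\qquad 0\le s\le i,\quad j<t\le m,
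\end{equation}
where $c,c'\in\Hi_{h-1}$, $w$ is an $h$-run from $a_s$ to $a_m$, and $w'$ is an $h$-run from $a_0$ to $a_t$.

By the first line of $\f{ext}$, the only inner occurrences of $\ell$ and $r$ in $\eta$ are those in $\mu$. By the second line, the unique inner $\ml$ begins a factor $\ml\,w\,\ell$ in which $w$ is an $h$-run. Since $\rho$ contains no $\ml$, the run $w$ ends with the part of $u$ that lies in $\rho$, namely $d_i\,a_{i+1}\cdots d_{m-1}\,a_m$. So $w$ ends with $a_m$ and has at least $m-i$ digits of level $h$, and therefore it starts with some $a_s$ with $s\le i$. Symmetrically, there is a factor $r\,w'\,\mr$ whose run $w'$ starts with the part of $v$ that lies in $\rho$. Hence $w'$ starts with $a_0$, has at least $j+1$ digits of level $h$, and ends with some $a_t$ with $t>j$.

The third line selects a prefix $c\,a\,\ml\,a_s\,c''$ of $\eta$, where $c,c''\in\Hi_{h-1}$ and $a$ has no letter of $\Hi_{h-1}$. The conjunct $\dia B\f{block}_{h-1}$ forces $a$ to be an $(h-1)$-block. The prefix is then a framed $(h-1,\ml,\ml)$-pair, and so $a=a_s$ by induction. The fourth line is symmetric, and the claim follows.

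Conversely, all values $0\le s\le i$ and $j<t\le m$ occur. Take $c=c'=\#$, let $w$ be the suffix of $u$ that starts with the address $a_s$, and let $w'$ be the prefix of $v$ that ends with the address $a_t$. The word \eqref{eq:ext} then extends $\rho$ on both sides and satisfies $\f{ext}$.

In \eqref{eq:ext}, the factor $\ml\,w\mu w'\,\mr$ contains $\ml$ and $\mr$ once each, and no marker of level less than $h$. Hence $\eta$ is a framed $(h-1,\ml,\mr)$-pair with blocks $a_s$ and $a_t$. We can thus define
\[
\f{al}_h^{\ell,r}=\dia\Db\bigl(\f{ext}\wedge\f{suc}_{h-1}^{\ml,\mr}\bigr)\wedge\neg\dia\Db\bigl(\f{ext}\wedge\f{eq}_{h-1}^{\ml,\mr}\bigr).
\]
The first conjunct holds at $\rho$ iff $t=s+1$ for some $s\le i$ and $t>j$, that is, iff $j\le i$. The negated formula holds iff $t=s$ for some such $s$ and $t$, that is, iff $j<i$. This proves (2).

Each formula of level $h$ contains $O(|\Dg_h|)$ copies of formulas of level $h-1$, and polynomially many other symbols. Since $|\Dg_h|=2$ for $h<e$, the bound on the construction follows.
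\end{proof}

\subsection{The reduction}

\begin{proof}[Proof of Theorem~\ref{thm:tower}]
For a relation $U$ on letters, let $\f{rel}(U)=\bigvee_{(a,a')\in U}(\fst(a)\wedge\lst(a'))$. Recall that $\Hi_e=\{\#\}$, and consider
\begin{align*}
\f{til}={}&\f{fr}_e\wedge[G](\f{seg}_e\to\f{block}_e)\\
&\wedge\dia B(\f{seg}_e\wedge\neg\inn(\Delta\setminus\Delta_1))\wedge\dia E(\f{seg}_e\wedge\neg\inn(\Delta\setminus\Delta_2))\\
&\wedge[G](\f{seg}_{e-1}\to\f{rel}(H))\\
&\wedge[G]\Bigl(\f{dbl}_e\to[D]\bigl(\f{span}_e^{\#,\#}\wedge\f{al}_e^{\#,\#}\to\f{rel}(V)\bigr)\Bigr).
\end{align*}
By Lemma~\ref{lem:blocks}, the first line says that the word is $\#u_1\#\cdots\#u_N\#$ for some $e$-blocks $u_i$, whose digits of level $e$ form rows of $m_e$ tiles. The second line says that $N\ge2$ and checks the first and the last row. The remaining lines check $H$ and $V$. Thus $\f{til}$ holds at some word iff the instance has a solution.

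It remains to pass to a fixed structure. Let $\cK_2$ have states $s_0,s_1$ and all four edges, with $s_0$ initial and a single letter $p$ that labels only $s_1$. We identify $\Sigma$ with $\{1,\dots,|\Sigma|\}$, and we encode a word $z_1\cdots z_N$ by the initial trace $s_0s_1^{z_1}s_0\cdots s_0s_1^{z_N}s_0$. With $\f{cut}=\neg\pi\wedge\fst(\neg p)\wedge\lst(\neg p)$ and $\f{unit}=\f{cut}\wedge\neg\dia D(\pi\wedge\neg p)$, the encodings are defined by
\[
\f{code}=\f{cut}\wedge[G]\Bigl(\f{unit}\to\bigvee_{z\in\Sigma}\f{len}_{z+2}\Bigr).
\]
For a \frag{BE\Db} formula $\psi$ over $\Sigma$, we define $\psi'$ by recursively replacing each letter $z$ by $[G](\f{unit}\to\f{len}_{z+2})$, and each $\dia X\theta$, with $X\in\{B,E,\Db\}$, by $\dia X(\f{code}\wedge\theta')$. The encodings that $\dia X$ reaches from the encoding of $\rho$ are exactly the encodings of the words that it reaches from $\rho$. By induction, $\psi$ holds at a word iff $\psi'$ holds at its encoding.

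Therefore $\cK_2\models\neg(\f{code}\wedge\f{til}')$ under the state-based semantics iff the instance has no solution. The reduction is elementary and \tower\ is closed under complement, which proves the theorem.
\end{proof}

We can now locate the boundary among the fragments built from the six basic modalities.

\begin{cor}
State-based model checking for a fragment of \frag{A\Ab B\Bb E\Eb} is \tower-complete if the fragment contains all of $B,E,\Bb,\Eb$, and it belongs to \expspace\ otherwise.
\end{cor}

\begin{proof}
The first case follows from Theorem~\ref{thm:tower}, since $\dia\Db=\dia\Bb\dia\Eb$. If $\Bb$ or $\Eb$ is missing, Corollary~\ref{cor:st} applies. If $B$ or $E$ is missing, the fragment is included in \frag{A\Ab E\Bb\Eb} or \frag{A\Ab B\Bb\Eb}. For these two fragments, model checking is in alternating exponential time with polynomially many alternations \cite{BMMP20}, and hence in \expspace.
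\end{proof}

\section{Conclusions}\label{sec:concl}

We have determined the complexity of satisfiability and model checking for full \HS\ under homogeneity. Over linear orders and computation trees, the \expspace\ bound previously known for \fragh{BDA} and \fragh{BE} holds for the whole logic, because only exponentially many profiles can end at any one point. Under the state-based semantics, a formula can extend a trace on both sides with marked copies of its own parts, and the logic becomes as hard as the generalized $*$-free expressions.

Some questions about fragments remain. Our classification of state-based model checking does not cover fragments such as \frag{BEO\overline{O}}, in which every modality that extends one end of a trace must shorten the other. Moreover, for model checking of fragments that do not contain \frag{BE}, such as \frag{BDA}, we provide the \expspace\ upper bound but no matching lower bound.

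\begin{thebibliography}{99}
\small

\bibitem{BMMP20} L.~Bozzelli, A.~Molinari, A.~Montanari, and A.~Peron. Model checking interval temporal logics with regular expressions. \emph{Inf. Comput.}, 272, 2020.

\bibitem{BMMPS19a} L.~Bozzelli, A.~Molinari, A.~Montanari, A.~Peron, and P.~Sala. Which fragments of the interval temporal logic HS are tractable in model checking? \emph{Theor. Comput. Sci.}, 764, 2019.

\bibitem{BMMPS19b} L.~Bozzelli, A.~Molinari, A.~Montanari, A.~Peron, and P.~Sala. Interval vs.\ point temporal logic model checking: an expressiveness comparison. \emph{ACM Trans. Comput. Log.}, 20(1), 2019.

\bibitem{BMMPS22} L.~Bozzelli, A.~Molinari, A.~Montanari, A.~Peron, and P.~Sala. Satisfiability and model checking for the logic of sub-intervals under the homogeneity assumption. \emph{Log. Methods Comput. Sci.}, 18(1), 2022.

\bibitem{BMP21} L.~Bozzelli, A.~Montanari, and A.~Peron. Complexity analysis of a unifying algorithm for model checking interval temporal logic. \emph{Inf. Comput.}, 280, 2021.

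\bibitem{BMPS23} L.~Bozzelli, A.~Montanari, A.~Peron, and P.~Sala. Pspace-completeness of the temporal logic of sub-intervals and suffixes. \emph{Inf. Comput.}, 294, 2023.

\bibitem{BMPS24} L.~Bozzelli, A.~Montanari, A.~Peron, and P.~Sala. The addition of temporal neighborhood makes the logic of prefixes and sub-intervals EXPSPACE-complete. \emph{Log. Methods Comput. Sci.}, 20(1:23), 2024. arXiv:2202.07881.

\bibitem{BP22} L.~Bozzelli and A.~Peron. A quantitative extension of interval temporal logic over infinite words. arXiv:2206.13920, 2022.

\bibitem{dBE51} N.~G. de~Bruijn and P.~Erd\H{o}s. A colour problem for infinite graphs and a problem in the theory of relations. \emph{Indag. Math.}, 13, 1951.

\bibitem{DMPS23} D.~Della~Monica, A.~Montanari, G.~Puppis, and P.~Sala. The logic of prefixes and suffixes is elementary under homogeneity. In \emph{LICS}, 2023. arXiv:2304.11483.

\bibitem{DR10} S.~Demri and A.~Rabinovich. The complexity of linear-time temporal logic over the class of ordinals. \emph{Log. Methods Comput. Sci.}, 6(4), 2010.

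\bibitem{vEB97} P.~van Emde~Boas. The convenience of tilings. In \emph{Complexity, Logic, and Recursion Theory}. Marcel Dekker, 1997.

\bibitem{HS91} J.~Y. Halpern and Y.~Shoham. A propositional modal logic of time intervals. \emph{J. ACM}, 38(4), 1991.

\bibitem{Kam68} H.~Kamp. \emph{Tense Logic and the Theory of Linear Order}. PhD thesis, UCLA, 1968.

\bibitem{LPZ85} O.~Lichtenstein, A.~Pnueli, and L.~Zuck. The glory of the past. In \emph{Logics of Programs}, LNCS 193, 1985.

\bibitem{MMMPP16} A.~Molinari, A.~Montanari, A.~Murano, G.~Perelli, and A.~Peron. Checking interval properties of computations. \emph{Acta Inform.}, 53, 2016.

\bibitem{Rab12} A.~Rabinovich. Temporal logics over linear time domains are in PSPACE. \emph{Inf. Comput.}, 210:40--67, 2012.

\bibitem{Rey10} M.~Reynolds. The complexity of temporal logic over the reals. \emph{Ann. Pure Appl. Logic}, 161(8), 2010.

\bibitem{Sch16} S.~Schmitz. Complexity hierarchies beyond elementary. \emph{ACM Trans. Comput. Theory}, 8(1), 2016.

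\bibitem{SC85} A.~P. Sistla and E.~M. Clarke. The complexity of propositional linear temporal logics. \emph{J. ACM}, 32(3), 1985.

\bibitem{Sto74} L.~J. Stockmeyer. \emph{The Complexity of Decision Problems in Automata Theory and Logic}. PhD thesis, MIT, 1974.

\bibitem{Ven90} Y.~Venema. Expressiveness and completeness of an interval tense logic. \emph{Notre Dame J. Formal Logic}, 31(4), 1990.

\end{thebibliography}

\end{document}
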